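\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PF}{\mathcal P}
\newcommand{\CF}{\mathcal C}
\newcommand{\TF}{\mathcal T}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\inv}{^{-1}}
\newcommand{\sm}{\setminus}

\title{Planar Cayley graphs on $n$ generators\\ need at most $3n-3$ relators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Cayley graph on $n\ge2$ generators is planar if and only if it has a book presentation, a kind of presentation read off a finite diagram, with at most $3n-3$ relators. The bound is best possible for every $n$, even among arbitrary presentations. This sharpens the characterisation of planar Cayley graphs by Georgakopoulos and Hamann, and shows that the number of relators is bounded in terms of the degree, as they asked. We also identify the planar groups exactly, as the fundamental groups of certain graphs of $2$-orbifolds.
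\end{abstract}

\section{Introduction}

A group is \emph{planar} if it has a finitely generated planar Cayley graph. Georgakopoulos and Hamann \cite{GH1,GH2} characterised these groups by the existence of a \emph{general planar presentation}, and deduced an effective enumeration. Their argument does not say how many relators are needed. Neither do the proofs by Droms \cite{Droms} and Hamann \cite{Hamann} that planar groups are finitely presented. It is asked in \cite{cubic} and in \cite[Section~7]{GH2} whether the number of relators can be bounded by a function of the degree of the graph. For degree $3$ this follows from the classification in \cite{cubic}.

We add the optimal bound to the characterisation. The presentations we use, called \emph{book presentations}, are a variant of those of \cite{GH2}. They are sketched below and defined in Section~\ref{secBook}. All relators are counted, including squares of generators.

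\begin{thm}\label{main}
Let $n\ge 2$.
\begin{enumerate}[(i)]
\item A Cayley graph with $n$ generators is planar if and only if it admits a book presentation with at most $3n-3$ relators. This presentation can be chosen so that those of its relators that induce cycles already present the graph.
\item For every $k$ with $0\le k\le n$ there is a planar Cayley graph with $n$ generators, exactly $k$ of them involutions, that has no presentation of any kind with fewer than $3n-3$ relators.
\end{enumerate}
\end{thm}

In terms of the degree $d$, the best bound is therefore $3d-3$ (Corollary~\ref{degree}).

The number $3n-3$ is the size of a pants decomposition of a closed surface of genus $n$, and this is how it enters the proof. The group of a planar Cayley graph need not preserve any embedding of it in the plane, so the relators cannot in general be counted on a quotient of the plane. Instead we use both sides of the plane. This turns the relators into powers of disjoint curves in a Heegaard diagram, in which the auxiliary generators needed along the way can be cancelled.

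The same construction describes the planar groups themselves. Take finitely many compact good $2$-orbifolds and join some pairs of their points by edges, each edge carrying the local group of its two points. A point whose local group has order at least $3$ may be used only once, and must be joined to a point of the same type. Other points may be used any number of times, and a cone point of order $2$ may be joined to a point on a mirror. We call the result a \emph{graph of orbifolds} (Definition~\ref{defGO}).

\begin{thm}\label{groups}
A finitely generated group is planar if and only if it is the fundamental group of a graph of orbifolds.
\end{thm}

Groups acting on planar surfaces and preserving orientation are classified by Maskit's planarity theorem \cite{Maskit}; see \cite{LM,Bowditch}. Not every planar group acts properly discontinuously on a planar surface \cite{Klein}. Decomposition theorems for planar groups and graphs were proved by Droms, Servatius and Servatius \cite{DSS98}, Droms \cite{Droms}, Dunwoody \cite{Dunwoody} and Giocanti \cite{Giocanti}. The closest to Theorem~\ref{groups} is Dunwoody's, which describes a planar group \emph{or a subgroup of index two} as a graph of groups. Whether that proviso can be removed is raised in the introduction of \cite{GH2}. Theorem~\ref{groups} gives a necessary and sufficient condition on the group itself.

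\subsection{Book presentations}

Think of a vertex of a plane Cayley graph as a disc, with one boundary arc, or \emph{port}, for each incident edge. Cycles that do not cross each other pass through this disc as disjoint \emph{strands}. Gluing the port of each generator $s$ to the port of $s\inv$ links the strands into curves, and powers of these curves are the relators. If the graph is not $3$-connected, then we need one disc, or \emph{page}, for each part of its Tutte decomposition at the vertex, and several pages may share a generator.

For example, let one page have ports $s,t$ and one strand, with each port glued to itself by the identity. This gives $\langle s,t\mid s^2,t^2,(st)^2\rangle$. Add a second page with ports $s,a,a\inv$, carrying the relator $s\inv a^2$. Eliminating $s$ leaves the book presentation $\langle a,t\mid a^4,t^2,(a^2t)^2\rangle$.

Books are essentially the \emph{generic} planar presentations of \cite{GH2}, drawn rather than described by words. The difference lies in the auxiliary generators: we let them occur in several relators and eliminate them by substitution. The idea of adding such generators for $2$-separators is taken from \cite{GH2}, and the use of invariant nested sets of cycles from \cite{Hamann}. We prove the versions that we need.

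\medskip
Section~\ref{secDef} collects the standard results we use and Section~\ref{secBook} defines books. In Section~\ref{secPlanar} we show that books give planar graphs, and in Section~\ref{secConv} that every planar Cayley graph comes from a book. The relators are counted in Section~\ref{secCount}, and Theorem~\ref{groups} is proved in Section~\ref{secGroups}. Section~\ref{secConc} assembles Theorem~\ref{main} and its algorithmic consequences, and Section~\ref{secFR} discusses what remains open.

\section{Definitions}\label{secDef}

\subsection{Cayley graphs and presentations}

Let $S$ be a finite set of letters, $F(S)$ the free group on $S$, and $F(S)\to\Gamma$ a surjective homomorphism. The Cayley graph $G=\Cay(\Gamma,S)$ has vertex set $\Gamma$ and an edge from $g$ to $gs$ for all $g\in\Gamma$ and $s\in S$. Loops and parallel edges are allowed. We write $o$ for the identity vertex.

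A \emph{relation} is a word representing $1$ in $\Gamma$. A \emph{presentation of $G$} is a pair $\langle S\mid R\rangle$ such that $R$ normally generates the group of relations. A non-empty cyclically reduced relation \emph{induces a cycle} if its closed walk in $G$ repeats no vertex. When we speak of the degree of $G$, the two parallel edges of an involution count as one.

\subsection{Graph-theoretical concepts}

A \emph{block} is a maximal $2$-connected subgraph or a bridge. In a tree-decomposition, an \emph{adhesion set} is the intersection of two adjacent parts. The \emph{torso} of a part is obtained from the subgraph it induces by making each adhesion set in it complete. The following is due to Tutte \cite{Tutte} for finite graphs; for locally finite graphs see \cite{DSS95,Richter}.

\begin{thm}\label{tutte}
Every locally finite $2$-connected simple graph $H$ has a tree-decomposition, preserved by isomorphisms, with the following properties. Each adhesion set consists of two vertices that separate $H$. Each torso is a minor of $H$, and is $3$-connected, a finite cycle, or a single edge.
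\end{thm}

\subsection{Embeddings and surfaces}

\begin{thm}[Whitney \cite{Whitney}, Imrich \cite{Imrich}]\label{whitney}
Two plane embeddings of a locally finite $3$-connected graph induce either the same cyclic order of edges at every vertex, or opposite orders at every vertex.
\end{thm}

A countable graph is planar if all its finite subgraphs are. A compact connected surface embeds in the sphere if and only if its mod $2$ intersection form vanishes. A closed orientable surface of genus $n\ge2$ contains at most $3n-3$ disjoint, non-contractible, pairwise non-isotopic simple closed curves. For this and for basic facts on closed geodesics see \cite{FM}.

\section{Book presentations}\label{secBook}

Let $A$ be a finite set of letters and $I\subseteq A$. Put $D=A\cup(A\sm I)\inv$, with the convention that $t\inv=t$ in $D$ for $t\in I$.

A \emph{page} is an oriented closed disc with two kinds of markings. Its \emph{ports} are disjoint closed arcs in its boundary, labelled by distinct elements of $D$. Its \emph{strands} are finitely many disjoint properly embedded arcs, each joining interior points of two different ports.

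\begin{defi}
A \emph{book} over $(A,I)$ is a finite set of disjoint pages, together with a homeomorphism $\phi$ of the union of all ports onto itself, such that $\phi^2$ is the identity and
\begin{enumerate}[(B1)]
\item $\phi$ maps each port labelled $s$ onto a port labelled $s\inv$, and maps ends of strands to ends of strands;
\item the bipartite graph that joins each page to the labels of its ports is a forest.
\end{enumerate}
\end{defi}

A port is \emph{twisted} if $\phi$ preserves the boundary orientation on it. If $\phi$ maps a port to itself, then it is either the identity there, and the port is twisted, or it reverses the port.

The \emph{successor} of a directed strand ending at $z$ is the directed strand starting at $\phi(z)$. This defines a permutation of the directed strands, whose cycles are the \emph{curves} of the book. We identify each curve with its reverse. The word $w(c)$ of a curve $c$ lists the labels of the ports at which its directed strands end. We call $c$ \emph{even} or \emph{odd} according to the number of twisted ports in this list.

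Give each curve an \emph{exponent} $m(c)\ge1$, which must be even if $c$ is odd, and put
\[
\PF^+=\big\langle A\ \big|\ t^2\ (t\in I),\quad w(c)^{m(c)}\ (c\text{ a curve})\big\rangle .
\]
In $w(c)^{m(c)}$, each occurrence of a letter $t\in I$ may be written as $t$ or as $t\inv$. We call this a \emph{choice of signs}; it does not affect the group.

Suppose that $A=S\cup\{v_1,\dots,v_r\}$, where $r\ge0$. Suppose also that for each $j$ some relator of $\PF^+$ equals $v_j\inv u_j$ up to rotation and inversion, where $u_j$ is a word in $S\cup\{v_1,\dots,v_{j-1}\}$. We call the $v_j$ \emph{auxiliary letters} and these relators \emph{defining relators}. Define $\theta\colon F(A)\to F(S)$ by $\theta(s)=s$ for $s\in S$ and $\theta(v_j)=\theta(u_j)$.

\begin{defi}\label{defBP}
A \emph{book presentation} on $S$ is obtained from such a $\PF^+$ as follows. Apply $\theta$ to all relators and reduce them cyclically. Then discard empty words, and keep one word from each class of words that agree up to rotation and inversion.
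\end{defi}

These are Tietze transformations, so the group does not change. All the data are finite and combinatorial, and all the conditions can be checked by inspection.

\section{Proof of planarity of the Cayley graph of a book presentation}\label{secPlanar}

The next theorem corresponds to the main result of \cite[Section~4]{GH2}. We prove it using intersection numbers.

\begin{thm}\label{planar}
The Cayley graph of every book presentation is planar.
\end{thm}

\begin{proof}
Eliminating letters only deletes edges, so it suffices to consider $\PF^+$. Let $\Gamma$ be its group. Let $H$ be the graph on $\Gamma$ with one edge between $g$ and $gs$ for each two-element set $\{(g,s),(gs,s\inv)\}\subseteq\Gamma\times D$. Thus $H$ arises from $\Cay(\Gamma,A)$ by merging the parallel edges of the letters $t\in I$, and dropping the loops of those $t\in I$ that are trivial in $\Gamma$. It suffices to show that $H$ is planar. Note that the closed walks induced by the words $w(c)^{m(c)}$ span $H_1(H;\Z/2)$.

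We thicken $H$ to a surface $\Sigma$. Take a copy of every page at every $g\in\Gamma$. For each edge $\{(g,s),(gs,s\inv)\}$ take a band $[0,1]\times[0,1]$, and choose homeomorphisms $h_p$ from the ports $p$ labelled $s$ onto disjoint subintervals of $(0,1)$. For $z\in p$, glue the copy of $z$ at $g$ to $(0,h_p(z))$, and the copy of $\phi(z)$ at $gs$ to $(1,h_p(z))$. If $z$ is the end of a strand, join these two points by a horizontal segment. If $t\in I$ is trivial in $\Gamma$, then at each $g$ glue the ports labelled $t$ directly by $\phi$, leaving alone those on which $\phi$ is the identity.

Consider the pages at $g$ together with the adjacent halves of the bands. These are discs glued along boundary arcs, and by (B2) they are glued in the pattern of a forest. (For a trivial $t\in I$, the node $t$ of the forest is replaced by a matching among its neighbours, and folding a port onto itself turns a disc into a disc.) So their union is a disjoint union of discs. Join these into one disc by strips attached away from the ports and the bands' middle lines. The resulting surface $\Sigma$ has one disc for each vertex of $H$, and these discs meet along one arc for each edge. Hence $\Sigma$ contains $H$ as a deformation retract.

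The strands and the horizontal segments form a $1$-manifold $L\subseteq\Sigma$. The closed walk induced by $w(c)^{m(c)}$ at any vertex is freely homotopic to a closed path in $L$, obtained by following the strands of $c$ exactly $m(c)$ times. This path passes an even number of twisted ports, so it preserves orientation. If its component of $L$ is not a circle, then it is contractible. Otherwise it winds some number $j$ of times around a circle of $L$, and either $j$ is even or the circle is two-sided.

Hence $H_1(\Sigma;\Z/2)$ is spanned by pairwise disjoint two-sided circles, and the intersection form of $\Sigma$ vanishes. So a regular neighbourhood of any finite connected subgraph of $H$ embeds in the sphere, and $H$ is planar.
\end{proof}

\section{Every planar Cayley graph admits a book presentation}\label{secConv}

Throughout this section $G=\Cay(\Gamma,S)$ is planar, and $G_0$ is its underlying simple graph.

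\subsection{The pieces}

Apply Theorem~\ref{tutte} to every $2$-connected block of $G_0$. Let $G^+$ be the simple graph obtained by adding to $G_0$ all edges of all torsos. The torsos with at least three vertices are the \emph{pieces}. Each piece is a subgraph of $G^+$, and is a cycle or a $3$-connected planar graph. The group $\Gamma$ acts on $G^+$ and permutes the pieces.

\begin{lem}\label{pieces}
\begin{enumerate}[(i)]
\item $G^+$ is locally finite, and each vertex lies in finitely many pieces.
\item Every induced cycle of $G^+$ lies in a piece.
\item The incidence graph between the edges of $G^+$ and the pieces is a forest, with one component for each block.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x$ be a vertex of a $2$-connected block $H$ of $G_0$. Join every two neighbours of $x$ in $H$ by a path in $H-x$. If $\{x,y\}$ separates $H$, then it separates two neighbours of $x$, so $y$ lies on one of these finitely many paths. Hence $G^+$ is locally finite. Each piece at $x$ contains two edges at $x$, and two distinct edges lie in at most one common piece.

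(ii) Every adhesion set spans an edge of $G^+$. A cycle with vertices strictly on both sides of an adhesion set has that edge as a chord. So an induced cycle lies on one side of every adhesion set of its block, and hence in a part.

(iii) The nodes of the decomposition tree whose parts contain a given edge form a subtree. The subtrees of two distinct edges share no edge of the tree, since adhesion sets have size two. A cycle in the incidence graph would thus give a non-trivial closed trail in a tree. Finally, adjacent parts share an edge of $G^+$, so each block gives a connected subgraph.
\end{proof}

The \emph{weight} $\wt(e)$ of an edge $e$ of $G^+$ is the distance in $G_0$ between its ends. The weight of a walk is the sum of the weights of its edges. By the triangle inequality,
\begin{equation}\label{tri}
\text{every walk in $G^+$ between the ends of $e$ has weight at least $\wt(e)$.}
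\end{equation}

\subsection{Disjoint curves in the pieces}

We thicken each piece $B$ to a planar surface $\Sigma_B$. It consists of a polygon for each vertex of $B$. Polygons of adjacent vertices meet along a side, which we call the \emph{port} of the edge.

If $B$ is a cycle, let $\Sigma_B=B\times[-1,1]$, cut into rectangles at the midpoints of the edges.

Now let $B$ be $3$-connected. For $q\ge3$ there is a right-angled hyperbolic $2q$-gon with dihedral symmetry of order $2q$ in which every other side has length~$1$. Use it for each vertex of degree $q$, with the sides of length $1$ as ports, and glue these polygons according to a plane embedding of $B$. Then $\Sigma_B$ is a hyperbolic surface with geodesic boundary. Each non-trivial cyclically reduced closed walk in $B$ is represented by a unique closed geodesic, possibly a boundary component, and this geodesic crosses the ports in the order given by the walk.

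By Theorem~\ref{whitney}, the action of $\Gamma$ on the pieces extends to an isometric action on the disjoint union of the $\Sigma_B$. For cycles we let it act trivially on the factor $[-1,1]$.

The next lemma is a weighted version of Hamann's theorem on nested generating sets \cite{Hamann}. The proof is the shortest-curve argument familiar from Maskit's theorem \cite{Maskit,Bowditch}, followed by Kneser's finiteness argument.

\begin{lem}\label{curves}
There is a $\Gamma$-invariant family $\CF$ of pairwise disjoint simple closed curves in the surfaces $\Sigma_B$ such that
\begin{enumerate}[(i)]
\item each curve follows a cycle of its piece, crossing each port of that cycle once and no other port;
\item every closed walk of weight at most $\ell$ in a piece $B$ lies in the normal subgroup of $\pi_1(B)$ generated by the curves of $\CF$ in $\Sigma_B$ of weight at most $\ell$;
\item $\CF$ consists of finitely many orbits.
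\end{enumerate}
\end{lem}

\begin{proof}
If $B$ is a cycle, take the curve $B\times\{0\}$. Let $B$ be $3$-connected. For a piecewise geodesic path $\alpha$ in $\Sigma_B$ that is transverse to the ports, put
\[
\lambda(\alpha)=(\wt(\alpha),\operatorname{length}(\alpha)).
\]
Here $\wt(\alpha)$ is the total weight of the ports met by $\alpha$, with multiplicity, and an end of $\alpha$ on a port counts one half. We order such pairs lexicographically. The function $\lambda$ is additive under concatenation. Replacing a non-contractible loop by its closed geodesic does not increase the weight, and it strictly decreases the length if the loop has a corner.

Call a closed geodesic \emph{indecomposable} if it does not lie in the normal subgroup generated by the closed geodesics with smaller $\lambda$. Let $\CF$ contain all indecomposable geodesics. This family is $\Gamma$-invariant. Closed walks of bounded weight form finitely many orbits, so induction on $\lambda$ gives (ii). A closed walk that repeats a vertex splits into two closed walks of smaller weight. Hence an indecomposable geodesic follows a cycle. This gives (i), and shows that the geodesic is simple.

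Suppose that two distinct indecomposable geodesics $\gamma,\delta$ meet. They cross transversally, and since $\Sigma_B$ is planar they cross in at least two points $x,y$. These points divide $\gamma$ into $x$--$y$ arcs $\alpha_1,\alpha_2$, and $\delta$ into $x$--$y$ arcs $\beta_1,\beta_2$. By symmetry we may assume that $\beta_1$ has the least $\lambda$ of the four. Then for $i=1,2$,
\[
\lambda(\alpha_i\beta_1\inv)\le\lambda(\alpha_1)+\lambda(\alpha_2)=\lambda(\gamma).
\]
Both loops $\alpha_i\beta_1\inv$ have corners. So each is contractible or is homotopic to a geodesic with smaller $\lambda$ than $\gamma$. But $\gamma=(\alpha_1\beta_1\inv)(\alpha_2\beta_1\inv)\inv$, a contradiction. Thus the curves are disjoint.

For (iii), take finitely many orbits of curves. They meet each polygon in finitely many disjoint arcs. The arcs joining two given ports of a polygon are parallel; call the first and the last of them \emph{outer}. If a curve $\gamma$ contained no outer arc, then the rectangles between its arcs and their neighbours on one side would fit together to an annulus between $\gamma$ and another curve. This is impossible, because distinct closed geodesics are not freely homotopic. So each of our orbits contains an outer arc in a polygon at $o$. There are finitely many such polygons, and one with $q$ ports has at most $q(q-1)$ outer arcs. This bounds the number of orbits.
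\end{proof}

From now on we add a thin invariant collar along the boundary of each $\Sigma_B$, and extend the ports across it. The curves of $\CF$ then lie in the interior.

\begin{cor}\label{taut}
Every closed walk in $G^+$ of weight at most $\ell$ lies in the normal subgroup of $\pi_1(G^+)$ generated by the cycles of $\CF$ of weight at most $\ell$.
\end{cor}

\begin{proof}
The walk decomposes into cycles of weight at most $\ell$. By \eqref{tri}, a chord splits such a cycle into two cycles with fewer edges and of weight at most $\ell$. So it suffices to consider induced cycles, and we apply Lemmas~\ref{pieces}(ii) and~\ref{curves}(ii).
\end{proof}

\subsection{The book}

\begin{thm}\label{book}
There is a book with exponents over some $(A,I)$ with $A\supseteq S$, such that for every choice of signs $\PF^+$ presents $\Gamma$ and the following hold.
\begin{enumerate}[(a)]
\item In $\Gamma$, every $t\in I$ has order $2$ and every $w(c)$ has order $m(c)$.
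\item The letters of $A\sm S$ are auxiliary letters, and their defining relators come from even curves of exponent $1$.
\item In the resulting book presentation of $G$, every relation of length $\ell$ is a consequence of the relators of length at most $\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $S_0\subseteq S$ with one letter for each orbit of edges of $G_0$. Introduce a new letter for each orbit of edges of $G^+$ not in $G_0$, representing $x\inv y$ for an edge $xy$ of that orbit. Let $A$ consist of $S$ and the new letters. Let $I$ consist of the letters of order $2$ among $S_0$ and the new letters. A new letter has the weight of its edges, and the letters of $S$ have weight $1$.

\emph{The pages.} For each piece $B\ni o$, take the polygon of $o$ in $\Sigma_B$ as a page, oriented arbitrarily. Label the port of the edge from $o$ to $s$ by $s$. The strands are the arcs of $\CF$ in the polygon. The port labelled $s$ is also a port of the polygon of the vertex $s$ in $\Sigma_B$. Translation by $s\inv$ therefore maps it onto the port labelled $s\inv$ of the page of $s\inv B$, and we let $\phi$ be this map. Then $\phi^2$ is the identity and (B1) holds. Lemma~\ref{pieces}(iii) gives (B2).

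Follow a curve $\gamma\in\CF$ and translate each of its arcs back to $o$. This runs through a curve $c$ of the book some number $m$ of times, and every curve of the book arises in this way. The word $w(c)^m$ induces a cycle, so $m$ is the order of $w(c)$, and we put $m(c)=m$. As $\Sigma_B$ is orientable, $\gamma$ passes an even number of twisted ports. So $m(c)$ is even if $c$ is odd.

It remains to treat the letters $s\in S\sm S_0$. If $s=1$ in $\Gamma$, add a page with ports $s,s\inv$. Otherwise $s=b$ in $\Gamma$ for some $b\in S_0\cup S_0\inv$, and we add two pages, with ports $s,b$ and $s\inv,b\inv$. Each of these pages has one strand, and their ports are paired among themselves without twists. This preserves (B2), and adds an even curve with word $s$ or $sb\inv$, to which we give exponent~$1$. Now (a) holds.

\emph{Relations.} We claim that
\begin{equation}\label{wtaut}
\begin{minipage}{0.85\textwidth}
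every relation $u$ in the letters $A$ of weight $\ell$ is a consequence of the relators of $\PF^+$ of weight at most $\ell$.
\end{minipage}
\end{equation}
For $\ell=1$ this is clear, so let $\ell\ge2$. Using the relators $s$ and $sb\inv$, we may assume that $u$ has no letters from $S\sm S_0$. By Corollary~\ref{taut}, $u$ is a consequence of the words of the cycles of $\CF$ of weight at most $\ell$, together with all the squares $t^2$ with $t\in I$. Call a letter \emph{heavy} if its weight exceeds $\ell/2$. By \eqref{tri}, no heavy letter occurs in $u$ or in those cycles. Applying the endomorphism of $F(A)$ that kills the heavy letters and fixes the others, we see that the squares of heavy letters are not needed. This proves \eqref{wtaut}. In particular, $\PF^+$ presents $\Gamma$.

\emph{Defining relators.} Let $v$ be a new letter, let $e$ be one of its edges, and put $h=\wt(e)\ge2$. A shortest path in $G_0$ between the ends of $e$ forms, together with $e$, a cycle of weight $2h$. By Corollary~\ref{taut} this cycle is a mod $2$ sum of cycles of $\CF$ of weight at most $2h$. One of these contains $e$. The rest of that cycle is a path with at least two edges and of weight at most $h$. So its word has the form $v\inv u$ up to rotation and inversion, where $u$ has weight at most $h$ and each letter of $u$ has weight less than $h$. Since $v$ occurs only once, the exponent is $1$, and so the curve is even. Ordering the new letters by weight gives (b).

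By induction, $\theta(v)$ has length at most $\wt(v)$ for every $v\in A$. Applying $\theta$ to \eqref{wtaut}, for a relation $u$ in the letters $S$, gives (c).
\end{proof}

\section{Counting the relators}\label{secCount}

\subsection{From a book to a closed surface}

Let $Y$ be a closed surface with disjoint, transversely oriented simple closed curves $\mu_a$, $a\in A$. A loop in $Y$ \emph{reads} the word that records its signed crossings with the $\mu_a$. This defines a homomorphism $\pi_1(Y)\to F(A)$.

\begin{lem}\label{heegaard}
For every book over $(A,I)$ there is such a surface $Y$, orientable and of genus $|A|$, containing pairwise disjoint simple closed curves as follows:
\begin{itemize}
\item for each $t\in I$, one that reads $t$;
\item for each curve $c$ of the book, one that reads $w(c)$ if $c$ is even and $w(c)^2$ if $c$ is odd, with some choice of signs.
\end{itemize}
\end{lem}

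\begin{proof}
\emph{Step 1: doubling the pages.} For each page $P$, glue two copies $P^+,P^-$ along the part of the boundary outside the ports. This gives a sphere with one hole for each port. Orient it by the orientation of $P$ on $P^+$ and by the opposite one on $P^-$. Lift $\phi$ to an involution $\psi$ of the boundary circles of these spheres, keeping the sign of the copy at untwisted ports and changing it at twisted ones. Then $\psi$ reverses the boundary orientation everywhere.

In both copies of each page, replace every strand by two nearby parallel arcs, one on each side of it, so that $\psi$ maps ends of arcs to ends of arcs. Direct each arc so that its strand lies on its right. As $\psi$ reverses the boundary orientation, it exchanges heads of arcs with tails of arcs. In particular,
\begin{equation}\label{nofix}
\text{$\psi$ fixes no end of an arc.}
\end{equation}
Following the arcs through $\psi$ amounts to following a curve $c$ of the book while changing copies at the twisted ports. So we return to the first arc after one round of $c$ if $c$ is even, and after two rounds if $c$ is odd.

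Shrink each hole to a vertex, named by the label of its port. The arcs of $P$ then form a graph $\Lambda_P$ in an oriented sphere. Let $\Lambda$ be the graph with vertex set $D$ obtained from the $\Lambda_P$ by identifying vertices of the same name. The set $E_s$ of edge-ends at $s\in D$ is partitioned into \emph{classes}, one for each page that contributes to it, and each class has a cyclic order. The map $\psi\colon E_s\to E_{s\inv}$ sends classes to classes and reverses their orders.

\emph{Step 2: merging the pages.} We choose cyclic orders on the sets $E_s$ such that
\begin{enumerate}[(C1)]
\item each class inherits its given order, and no two classes interleave;
\item $\psi\colon E_s\to E_{s\inv}$ reverses the orders.
\end{enumerate}
For $s\in A\sm I$, list the classes of $E_s$ one after another, and order $E_{s\inv}$ by (C2).

Let $t\in I$. By \eqref{nofix}, a class of $E_t$ that is mapped to itself by $\psi$ has a cyclic order of the form $x_1,\dots,x_j,\psi x_j,\dots,\psi x_1$. Form a list $U_t$ by concatenating the first half $x_1,\dots,x_j$ of each such class, and the whole of one class from each pair of classes exchanged by $\psi$. Order $E_t$ as $U_t$ followed by the reverse of $\psi U_t$. The classes of an exchanged pair become intervals, and the other classes become nested pairs of intervals. So (C1) and (C2) hold.

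We claim that $\Lambda$ has an embedding in the oriented sphere that induces these orders. We use induction on the number of pages, and only (B2) and (C1). If no vertex has two classes, then $\Lambda$ is a disjoint union of plane graphs. Otherwise let $s$ have at least two. Since they do not interleave, one of them, belonging to the page $P$ say, is an interval of $E_s$. Delete $s$ from the forest in (B2). Let $\Lambda_1$ be the union of the $\Lambda_Q$ over the pages $Q$ in the component of $P$, and $\Lambda_2$ the union over the other pages. These graphs share only the vertex $s$, where they occupy complementary intervals. Both can be embedded by induction, and we draw $\Lambda_1$ in the appropriate corner of $\Lambda_2$ at $s$.

\emph{Step 3: closing up.} Split each vertex $t\in I$ into two vertices, now named $t$ and $t\inv$, joined by a new edge. The first receives the interval $U_t$ and the second the interval $\psi U_t$. The graph remains plane. Let $\psi$ exchange the two ends of the new edge. For every $a\in A$, the map $\psi$ is now an order-reversing bijection from the edge-ends at $a$ to those at $a\inv$.

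Remove a small disc around each of the $2|A|$ vertices. Glue the boundary circle of $a$ to that of $a\inv$ by an orientation-reversing homeomorphism extending $\psi$, and call the resulting curve $\mu_a$. We obtain a closed orientable surface of genus $|A|$, in which the edges close up to disjoint simple closed curves. The new edge of $t\in I$ reads $t$, and the other curves read the words found in Step~1.
\end{proof}

\subsection{The upper bound}

\begin{thm}\label{count}
Let $|S|=n\ge2$. For a suitable choice of signs, the book presentation of Theorem~\ref{book} has at most $3n-3$ relators.
\end{thm}

\begin{proof}
Apply Lemma~\ref{heegaard}. For a curve $y$ given by that lemma, let $W(y)\in F(A)$ be the word it reads and $k(y)$ the order of $W(y)$ in $\Gamma$. By Theorem~\ref{book}(a), the words $W(y)^{k(y)}$ are the relators of $\PF^+$ for some choice of signs. We use this choice.

Let $v_1,\dots,v_r$ be the auxiliary letters, so that $Y$ has genus $n+r$. By Theorem~\ref{book}(b), the defining relator of $v_j$ is $W(y_j)$ for one of our curves $y_j$. This curve crosses $\mu_{v_j}$ exactly once and misses $\mu_{v_i}$ for $i>j$. Hence $y_1,\dots,y_r$ are linearly independent in $H_1(Y;\Z/2)$, and their complement $Y_0$ is connected. Cutting along them and capping the holes with discs gives a closed orientable surface $Y'$ of genus $n$. It contains all the other curves.

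The homomorphism
\[
\pi_1(Y_0)\to\pi_1(Y)\to F(A)\xrightarrow{\ \theta\ }F(S)
\]
kills the loops around the holes, because $\theta(W(y_j))=1$. So it factors through $\pi_1(Y')$. A curve that is contractible in $Y'$ therefore gives the empty relator. If $y$ and $y'$ are isotopic in $Y'$, then $\theta(W(y))$ is conjugate in $F(S)$ to $\theta(W(y'))^{\pm1}$. In that case $k(y)=k(y')$, and the two cyclically reduced relators agree up to rotation and inversion. Thus the number of relators left in Definition~\ref{defBP} is at most the number of isotopy classes of non-contractible curves in a disjoint family on $Y'$. This is at most $3n-3$.
\end{proof}

\subsection{The lower bound}

\begin{thm}\label{lower}
For $n\ge2$ and $0\le k\le n$ there is a planar Cayley graph with $n$ generators, exactly $k$ of them involutions, every presentation of which has at least $3n-3$ relators.
\end{thm}

\begin{proof}
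Let $M$ be a triangulated polygon with vertices $s_1,\dots,s_n$, or a single edge if $n=2$. It has $2n-3$ edges. Take one page with ports $s_1,\dots,s_n\in I$ and one strand for each edge of $M$, and let $\phi$ be the identity. With all exponents equal to $2$ we obtain the right-angled Coxeter group
\[
W=\big\langle s_1,\dots,s_n\ \big|\ s_i^2\ (1\le i\le n),\quad (s_is_j)^2\ (s_is_j\in E(M))\big\rangle .
\]
For each $i>k$ add a letter $a_i\notin I$ and a page with ports $s_i,a_i,a_i\inv$, every two of which are joined by a strand. Let $\phi$ reverse its port $s_i$. Glue the other two ports so that the strand from $s_i$ to $a_i$ is succeeded by the strand from $a_i\inv$ to $a_i$. This page carries one curve. It is even and has word $a_i^2s_i$, so we may use $s_i\inv a_i^2$ as a defining relator.

Eliminating $s_i$ for $i>k$ gives a book presentation on $S=\{s_1,\dots,s_k,a_{k+1},\dots,a_n\}$. Its $3n-3$ relators are those of $W$, with $a_i^2$ substituted for $s_i$. Its Cayley graph is planar by Theorem~\ref{planar}. Its group is an iterated amalgam of $W$ with cyclic groups $\langle a_i\rangle$ of order $4$, so exactly $k$ generators are involutions.

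Let $F=F(s_1,\dots,s_n)$, $\Phi=F^2[F,F]$ and $E=F/\Phi^2[F,\Phi]$. The image of $\Phi$ in $E$ is central. It is well known to be a vector space over $\Z/2$ with basis $s_i^2$ ($1\le i\le n$) and $[s_i,s_j]$ ($i<j$). In $E$ we have $(s_is_j)^2=s_i^2s_j^2[s_i,s_j]$. So the relators of $W$ form a basis of a central subgroup $V\cong(\Z/2)^{3n-3}$ of $E$.

For each $i>k$, embed the abelian group $\langle s_i,V\rangle$ in an abelian group in which $s_i$ has a square root $a_i$, and amalgamate this group with $E$ along $\langle s_i,V\rangle$. In the resulting group $\hat E$, the subgroup $V$ is still central. The natural map $F(S)\to\hat E$ sends the group of relations onto $V$. As $V$ is central, it sends the relators of any presentation of our Cayley graph to a generating set of $V$. So there are at least $3n-3$ of them.
\end{proof}

\section{The planar groups}\label{secGroups}

A \emph{surface action} is a faithful, properly discontinuous, cocompact, simplicial action on a triangulated simply connected surface, possibly with boundary. The groups with such an action are the fundamental groups of compact good $2$-orbifolds. Point stabilisers are finite cyclic or dihedral groups.

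\begin{defi}\label{defGO}
A \emph{graph of orbifolds} is a finite connected graph of groups with the following data. Each vertex group $\Gamma_v$ has a surface action on a surface $X_v$. Each end at $v$ of an edge is assigned an interior point of $X_v$, and maps the edge group isomorphically onto the stabiliser of that point. For the edges whose groups have more than two elements we require that
\begin{enumerate}[(O1)]
\item the actions of the edge group near its two points are topologically conjugate;
\item distinct ends at $v$ of such edges are assigned points in distinct $\Gamma_v$-orbits.
\end{enumerate}
\end{defi}

\begin{proof}[Proof of Theorem~\ref{groups}]
Let $\Gamma$ be planar. We use the notation of Section~\ref{secConv}. Choose thin, disjoint, $\Gamma$-invariant closed annuli around the curves of $\CF$, whose boundary circles avoid the midpoints of the ports. Cut every $\Sigma_B$ along these circles, and call the resulting components \emph{regions}. For a region $U$, let $X_U$ be obtained by capping each of its circles with a cone.

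The surface $X_U$ is simply connected. Indeed, each circle separates the planar surface $\Sigma_B$. So the inclusion $U\to X_U$ extends to a map $\Sigma_B\to X_U$ that sends everything beyond a circle into its cap. This map is surjective on fundamental groups. It kills all the circles, which normally generate $\pi_1(\Sigma_B)$ by Lemma~\ref{curves}(ii).

The stabiliser of $U$ acts on $X_U$. Since $\Gamma$ permutes the polygons freely, with finitely many orbits, and each polygon is cut into finitely many parts, this is a surface action.

Define a graph $\TF$ whose nodes are the regions, the edges of $G^+$ and the vertices of $G^+$. It has three kinds of edges.
\begin{enumerate}[(1)]
\item Each circle joins the two regions that it bounds.
\item For each edge $e$ of a piece $B$, the node $e$ is joined to the region of $\Sigma_B$ containing the midpoint of the port of $e$.
\item For each vertex $x$ and each block containing $x$, the node $x$ is joined to one edge of that block at $x$. We make these choices at $o$ and translate them.
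\end{enumerate}
The edges (1) form a tree for each piece. Contracting these trees turns the edges (2) into the forest of Lemma~\ref{pieces}(iii). Contracting the components of that forest leaves the incidence graph between vertices and blocks, which is a tree. So $\TF$ is a tree. The group $\Gamma$ acts on it with finite quotient. There are no inversions, since each circle has one of our annuli on exactly one side.

To the nodes that are edges or vertices of $G^+$ we assign a disc. Their stabilisers have order at most $2$, and we let a non-trivial element act as a half-turn. An edge of type (1) is assigned the apexes of its two caps. These points are used by no other edge, and the stabiliser acts on both caps as the cone over its action on the circle. So (O1) and (O2) hold. An edge of type (2) has a stabiliser of order at most $2$, which is the stabiliser of the midpoint in question, and we assign it that midpoint. All remaining ends of edges lie at discs. We assign them the centre if their stabiliser is non-trivial, and another interior point otherwise. By Bass--Serre theory \cite{Serre}, $\Gamma$ is the fundamental group of the quotient graph of orbifolds.

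\medskip
Conversely, let $\Gamma$ be the fundamental group of a graph of orbifolds, and let $\TF$ be its Bass--Serre tree. We have, equivariantly, a surface $X_v$ for each node $v$ of $\TF$, and a pair of \emph{marked points} for each edge of $\TF$. By (O2), a marked point whose stabiliser has more than two elements belongs to only one edge of $\TF$.

Subdivide so that all marked points are vertices. Let $G_v$ be the dual graph of the barycentric subdivision of $X_v$. It is connected and planar, and $\Gamma_v$ acts freely on its vertices with finitely many orbits. Each marked point $x$ lies in its own face of $G_v$, which is bounded by a cycle. Choose, equivariantly, an orbit $O_x$ of the stabiliser of $x$ on this cycle. If $|O_x|=2$, add an edge across the face between the two vertices of $O_x$.

For each edge of $\TF$, with marked points $x,x'$, join $O_x$ to $O_{x'}$ by a perfect matching, again equivariantly. If $|O_x|>2$, we can make these choices so that the matching respects the cyclic orders up to reversal. Indeed, reading a free orbit around $x$ puts a cyclic order on the stabiliser. Up to reversal, this order depends only on the sector between consecutive mirrors, if there are any, in which the base point is taken. By (O1) we may take base points in corresponding sectors at $x$ and $x'$.

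Let $G'$ be the resulting graph. We embed the part of $G'$ belonging to a finite subtree of $\TF$ by adding one node at a time. Suppose that $v'$ is joined to an earlier node by an edge with marked points $x$ and $x'$. Embed $G_{v'}$ with the face of $x'$ outermost, and place it in the face of $x$ as follows. If $|O_x|>2$, this face is still empty, and the matching can be drawn without crossings after a reflection if necessary. If $|O_x|=2$, place $G_{v'}$ alongside the edge added at $x$. If $|O_x|=1$, place it next to the vertex in $O_x$. Hence $G'$ is planar.

The graph $G'$ is connected, and $\Gamma$ acts freely on its vertices, with finitely many orbits of vertices and edges. Following Babai \cite{Babai}, choose a subtree that meets each orbit of vertices once, and contract all its translates. The result is a connected, locally finite, planar graph on whose vertices $\Gamma$ acts regularly. Its underlying simple graph is a Cayley graph of $\Gamma$.
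\end{proof}

\section{Conclusions}\label{secConc}

\begin{proof}[Proof of Theorem~\ref{main}]
A Cayley graph with a book presentation is planar by Theorem~\ref{planar}. Conversely, a planar Cayley graph has a book presentation with at most $3n-3$ relators by Theorems~\ref{book} and~\ref{count}. If one of these relators does not induce a cycle, then it is a consequence of two shorter relations. By Theorem~\ref{book}(c) it is then a consequence of shorter relators. By induction on length, the relators that induce cycles present the graph. This proves (i), and (ii) is Theorem~\ref{lower}.
\end{proof}

A Cayley graph of degree $d$ has at most $d$ generators, and the examples with $k=n$ have degree $n$. A Cayley graph with one generator needs at most one relator. So we obtain:

\begin{cor}\label{degree}
For $d\ge2$, every planar Cayley graph of degree $d$ has a presentation with at most $3d-3$ relators, each inducing a cycle. For every $d\ge2$ this bound is best possible.
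\end{cor}

We turn to algorithms. Part (i) below confirms \cite[Conjecture~7.1]{GH2}, but it is only an observation: it follows from the residual finiteness of planar groups, which is already noted in \cite[Corollary~7.2]{GH2}.

\begin{thm}\label{algo}
\begin{enumerate}[(i)]
\item There is an algorithm that, given a finite presentation of a planar group and an integer $\rho$, constructs the ball of radius $\rho$ in its Cayley graph.
\item For $n\ge2$, the planar Cayley graphs on a given set of $n$ letters can be effectively enumerated without repetition, as coloured graphs, by presentations with at most $3n-3$ relators, all of which induce cycles. The algorithm is uniform in $n$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Fundamental groups of compact $2$-orbifolds are residually finite. Residual finiteness passes to finite graphs of groups with finite edge groups \cite[II.2.6]{Serre}, so it holds for planar groups by Theorem~\ref{groups}. McKinsey's algorithm \cite{McKinsey} now solves the word problem uniformly: search in parallel for a derivation of the word and for a finite quotient in which it survives. This suffices to construct balls.

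(ii) Enumerate the book presentations with at most $3n-3$ relators. For each of them, use (i) to find the relators that induce cycles, and search for derivations of the other relators from these. Dovetail all these searches. When one succeeds, output the smaller presentation, unless an earlier output has the same relations; this can be decided by (i). By Theorem~\ref{main}, every planar Cayley graph on the given letters appears exactly once, and no other graph appears.
\end{proof}

\section{Further remarks}\label{secFR}

Theorems~\ref{book}(c) and~\ref{count} say slightly more than that few relators suffice. In a planar Cayley graph with $n\ge2$ generators, there are at most $3n-3$ lengths at which some relation fails to follow from shorter ones.

If $G$ is simple and $3$-connected, then no auxiliary letters are needed, and the cycles of $\CF$ do not cross in the embedding of $G$. In this case the bound holds for the special planar presentations of \cite{GH1,GH2}. In general it holds for book presentations. We do not claim that the relators remain non-crossing in an embedding of $G$ after the auxiliary letters have been substituted.

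Our count uses the free action of $\Gamma$ on the vertices. It would be interesting to know what replaces it for other actions.

\begin{problem}
What is the least $f(d)$ such that the fundamental group of every planar vertex-transitive graph of degree $d$ is normally generated by at most $f(d)$ orbits of cycles under its automorphism group?
\end{problem}

\end{document}
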